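# M-estimation of tail dependence in exponentially high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rank-based M-estimator of tail dependence matches weighted integrals of the stable tail dependence function to those of its empirical version. We determine how fast the dimension $d$ may grow with the effective sample size $k$. For an explicit weight, the empirical integrals over all $d$ variables are asymptotically normal as soon as $\log d=o(\sqrt k)$. Apart from continuous margins and a control of the bias, nothing is assumed about the distribution; in particular, neither smoothness nor sparsity is needed. The condition is also necessary: if it fails, no weight that involves all the variables admits a uniformly asymptotically normal estimator. Under the best weight the minimax rate is $k^{-1/2}+(\log d)/k$. For the customary constant weight, the M-estimator breaks down already when $d$ is of order $\sqrt k$. Logistic, Hüsler–Reiss and factor models serve as examples.

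## 1. Introduction

Rainfall fields, river networks and large portfolios lead to extreme value problems in which the number $d$ of variables far exceeds the number $k$ of extreme observations per variable. The probability that at least one variable is extreme is governed by the stable tail dependence function $l$. Since the margins are unknown, $l$ is estimated by a function $\hat l_n$ of the ranks [Huang (1992), Drees and Huang (1998)]. Einmahl, Krajina and Segers (2012) fit a parametric model by matching weighted integrals of $l$, which we call moments, to those of $\hat l_n$. They prove asymptotic normality for every fixed $d$, without differentiability of $l$. The dimension is also fixed in the extensions by Bücher, Segers and Volgushev (2014), Einmahl et al. (2016) and Einmahl, Kiriliouk and Segers (2018).

Here we find the exact range of dimensions in which these moments allow Gaussian inference. Each variable brings its own unknown margin, and the difficulty is the combined effect of $d$ estimated margins on a function that need not be smooth. With the constant weight, the moments are asymptotically normal for every $l$ if $d=o(\sqrt k)$, and this cannot be improved. With a weight proportional to
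$$
d^{-2(x_1+\cdots+x_d)},\qquad x\in[1/2,1]^d, \tag{1.1}
$$
they are asymptotically normal for every $l$ if
$$
\log d=o(\sqrt k). \tag{1.2}
$$
No weight involving all the variables, and no estimator, can go beyond (1.2). This equivalence, Theorem 4.6, is the main result. Its positive half rests on a finite-sample linearization with universal constants, which also yields asymptotic normality of the M-estimator and confidence regions.

For growing $d$, Goix, Sabourin and Clémençon (2015) give a concentration inequality for $\hat l_n$ with a factor $d$. Einmahl and Segers (2021) treat functional data, a fixed number of sites at a time. The closest work is Bücher et al. (2026), building on Bücher and Pakzad (2024). They linearize $\hat l_n$ in the supremum norm, on sets where the derivatives of $l$ are regular, and apply the result to M-estimators. For an $m$-variate margin, their error bounds contain the term $m/\sqrt k$ and constants that grow polynomially in $m$. An exponentially large $d$ is thus reached only through many low-dimensional margins. Our bound is in an integral norm, needs no regularity, and allows $m$ itself to be exponentially large. This matters because low-dimensional margins do not determine the probability of a union of many events, even approximately; see Remark 6.2.

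Several ideas in the proofs come from elsewhere. We avoid chaining by observing that the region selected by the ranks is a stopping set, in the sense of Kurtz (1980) and Zuyev (1999). The weight (1.1) works because exponential perturbations stabilize the location of a maximum, a device from online learning [Kalai and Vempala (2005), Abernethy, Lee and Tewari (2015)]. The lower bounds combine the blocking argument of James (1964) with a mixture of alternatives [Ingster and Suslina (2003)] and with a limit experiment argument in the spirit of Hirano and Porter (2012).

Section 2 collects the properties of $l$ that we use, and Section 3 introduces the weights and the estimators. The general results are stated in Section 4. Section 5 shows that logistic and Hüsler–Reiss models need no weighting at all. Section 6 exhibits both critical dimensions in one factor model. All proofs are in Section 7.

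## 2. Tail dependence

Let $X_1,\ldots,X_n$ be independent random vectors in $\mathbb R^d$, $d\ge2$, with common distribution $F$ and continuous margins $F_j$. Put $U_{ij}=1-F_j(X_{ij})$ and
$$
A_x=\{v\in[0,\infty]^d: v_j\le x_j\text{ for some }j\}.
$$
We assume that $l(x)=\lim_{t\downarrow0}t^{-1}\mathbb P(U_1\in A_{tx})$ exists for all $x\in[0,\infty)^d$. Then
$$
l(x)=\Lambda(A_x)=\int\max_j w_jx_j\,H(dw),
$$
where $\Lambda$ is the exponent measure and $H$, the spectral measure, lives on the unit simplex and satisfies $\int w_j\,H(dw)=1$ for all $j$ [de Haan and Ferreira (2006)]. Write $\mathbf 1=(1,\ldots,1)$ and let $e_j$ be the $j$th unit vector. The extremal coefficient $L=l(\mathbf 1)\in[1,d]$ is the maximum of $l$ on the unit cube, and we measure errors relative to it. Since $l$ is monotone, homogeneous and subadditive,
$$
|l(x)-l(y)|\le L\|x-y\|_\infty. \tag{2.1}
$$

Let $j(w,x)$ be the smallest index that maximizes $w_jx_j$, and put
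$$
l_j(x)=\int w_j1\{j(w,x)=j\}\,H(dw).
$$
For all $x,y\in[0,\infty)^d$,
$$
\sum_jl_j(x)x_j=l(x),\qquad \sum_jl_j(x)y_j\le l(y),\qquad \sum_jl_j(x)\le L. \tag{2.2}
$$
Thus $(l_j(x))_j$ is a subgradient of $l$, and it is the gradient wherever the latter exists.

The quality of the tail approximation is measured by
$$
b(t)=\sup_{0\ne v\in[0,t]^d}\left|\frac{\mathbb P(U_1\in A_v)}{l(v)}-1\right|.
$$
For fixed $F$, the relation $b(t)=O(t^\alpha)$ is the second-order condition of Einmahl, Krajina and Segers (2012). If $F$ is max-stable, then $\mathbb P(U_1\in A_v)=1-e^{-l(v')}$ with $v_j'=-\log(1-v_j)\in[v_j,v_j/(1-t)]$. Hence, in any dimension,
$$
b(t)\le2tL,\qquad 0<t\le1/2. \tag{2.3}
$$

## 3. Estimation

Let $R_i^j$ be the rank of $X_{ij}$ in the $j$th marginal sample. For real $k\in[1,n/5]$, the empirical stable tail dependence function is
$$
\hat l_n(x)=\frac1k\sum_{i=1}^n1\{R_i^j>n+\tfrac12-kx_j\text{ for some }j\}.
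$$
A *weight* is a probability measure $\nu$ on $[0,1]^d$. Given a weight, a measurable $g:[0,1]^d\to[-1,1]^q$ and a model $\{l(\cdot\,;\theta):\theta\in\Theta\}$, the M-estimator $\hat\theta_n$ is a measurable minimizer of
$$
\theta\mapsto\left\|\int g(x)\{\hat l_n(x)-l(x;\theta)\}\,\nu(dx)\right\|^2.
$$
If $\nu$ has a density, this density can be absorbed into $g$, and $\hat\theta_n$ belongs to the family of Einmahl, Krajina and Segers (2012). We keep $\nu$ separate because it determines the admissible dimensions.

**Definition 3.1.** Let $\beta\ge1$ and let $E$ be a vector of $d$ independent standard exponential variables. A weight $\nu$ is *$\beta$-regular* if there is a random vector $a$ in $[0,\infty)^d$, independent of $E$, such that $\nu(\cdot)\le4\,\mathbb P(a+E/\beta\in\cdot)$.

Mixtures of $\beta$-regular weights are $\beta$-regular. For $0<\sigma\le1/2$ and $a\in[0,1-\sigma]^d$, let $\nu_{a,\sigma}$ be the weight on $a+[0,\sigma]^d$ with density proportional to $d^{-(x_1+\cdots+x_d)/\sigma}$. The weight (1.1) is $\nu_*=\nu_{\mathbf 1/2,\,1/2}$.

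**Lemma 3.2.** *(i) Lebesgue measure on $[0,1]^d$ is $d$-regular. (ii) The weight $\nu_{a,\sigma}$ is $(\sigma^{-1}\log d)$-regular. (iii) If a $\beta$-regular weight exists, then $\log d\le2\beta$.*

**Remark 3.3.** By (2.1), $|\int l\,d\nu_{a,\sigma}-l(a)|\le\sigma L$. These moments therefore describe all of $l$ to any prescribed accuracy, whatever the dimension. They are also easy to compute from the ranks, since for a product weight $\nu=\bigotimes_j\nu_j$,
$$
\int\hat l_n\,d\nu=\frac1k\sum_{i=1}^n\Big\{1-\prod_{j=1}^d\nu_j\big([0,(n+\tfrac12-R_i^j)/k]\big)\Big\}.
$$

## 4. Asymptotic results

### 4.1. Notation

The letters $c$ and $C$ denote positive universal constants, which may change from line to line. Write $b=b(5k/n)$, $V_i=(n/k)U_i$ and $l_n(x)=(n/k)\mathbb P(V_1\in A_x)$. Define
$$
h_x(v)=1\{v\in A_x\}-\sum_jl_j(x)1\{v_j\le x_j\},\qquad
B_n(x)=\frac1{\sqrt k}\sum_{i=1}^n\{h_x(V_i)-\mathbb Eh_x(V_i)\}.
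$$
For $s\in[0,1]$, put $k_s=\lceil ks-1/2\rceil$. Let $S_j(s)$ be the $k_s$th smallest of $V_{1j},\ldots,V_{nj}$, with $S_j(s)=0$ if $k_s=0$. With $S(x)=(S_j(x_j))_j$, the quantity
$$
G_n(x)=l(S(x))-\sum_jl_j(x)S_j(x_j)\ge0
$$
is the gap between $l$ and its supporting hyperplane at $x$, evaluated at the empirical thresholds. Finally, put
$$
Y_n=\frac{\sqrt k}{L}\int g\,(\hat l_n-l)\,d\nu,\qquad
\bar h(v)=\frac1L\int g(x)h_x(v)\,\nu(dx),\qquad
\Sigma_n=\int\bar h\bar h^T\,d\Lambda.
$$
In asymptotic statements, $d$, $k$, $F$, $\nu$, $g$ and the model may all depend on $n$. We write $Y_n\approx N(0,\Sigma_n)$ if the bounded Lipschitz distance between the two laws tends to zero.

### 4.2. Results

The first theorem shows that $G_n$ is the only obstacle to linearity, and that a regular weight removes it.

**Theorem 4.1 (Linearization of $\hat l_n$).** *Suppose that $b\le1/3$, $u\ge1$ and $u+\log d\le ck$.*

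*(i) For every weight $\nu$, with probability at least $1-Ce^{-u}$,*
$$
\frac1L\int\big|\sqrt k(\hat l_n-l-G_n)-B_n\big|\,d\nu\le C\left\{\sqrt u\Big(\frac{u+\log d}k\Big)^{1/4}+\sqrt k\,b\right\}.
$$

*(ii) For every $\beta$-regular weight $\nu$, with probability at least $1-Ce^{-u}$,*
$$
\frac1L\int G_n\,d\nu\le\frac{C\beta u}{k}.
$$

**Theorem 4.2 (Asymptotic normality of the moments).** *Let $q$ be fixed and suppose that*

*(C1) $\nu$ is $\beta$-regular with $\beta=o(\sqrt k)$;*

*(C2) $\sqrt k\,b(5k/n)\to0$.*

*Then $\int|\sqrt k(\hat l_n-l)-B_n|\,d\nu=o_{\mathbb P}(L)$ and $Y_n\approx N(0,\Sigma_n)$. The diagonal entries of $\Sigma_n$ are at most $2$.*

By Lemma 3.2, (C1) holds for Lebesgue measure if $d=o(\sqrt k)$. It holds for $\nu_{a,\sigma}$, with $\sigma$ fixed, if $\log d=o(\sqrt k)$. For max-stable data, (2.3) reduces (C2) to $k^{3/2}L/n\to0$, which permits $d$ to be much larger than $n$.

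Now let $\Theta\subset\mathbb R^p$ be a fixed compact set, let the true parameter $\theta_0$ be a fixed interior point, and put $\varphi_n(\theta)=L^{-1}\int g(x)l(x;\theta)\,\nu(dx)$, where $L=l(\mathbf 1;\theta_0)$.

**Theorem 4.3 (Asymptotic normality of $\hat\theta_n$).** *In addition to (C1) and (C2), suppose that $\Sigma_n\to\Sigma$ and that*

*(C3) $\varphi_n$ is continuous, and $\liminf_n\inf_{\|\theta-\theta_0\|\ge\varepsilon}\|\varphi_n(\theta)-\varphi_n(\theta_0)\|>0$ for all $\varepsilon>0$;*

*(C4) $\varphi_n$ is continuously differentiable on a fixed neighborhood of $\theta_0$, and there is a matrix $\dot\varphi$ of rank $p$ such that $\dot\varphi_n(\theta_n)\to\dot\varphi$ whenever $\theta_n\to\theta_0$.*

*Then*
$$
\sqrt k(\hat\theta_n-\theta_0)\xrightarrow{d}N(0,M),\qquad M=(\dot\varphi^T\dot\varphi)^{-1}\dot\varphi^T\Sigma\dot\varphi(\dot\varphi^T\dot\varphi)^{-1}.
$$

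Confidence regions can be obtained without computing $M$. Fix $r>p$, form $r$ disjoint subsamples of size $\lfloor n/r\rfloor$, and compute the M-estimator on each, keeping the ratio $k/n$. Let $\bar\theta_n$ and $\hat M_n$ be the sample mean and sample covariance matrix of the $r$ estimates.

**Corollary 4.4 (Confidence regions).** *If the conditions of Theorem 4.3 hold and $M$ is nonsingular, then*
$$
\frac{r(r-p)}{p(r-1)}(\bar\theta_n-\theta_0)^T\hat M_n^{-1}(\bar\theta_n-\theta_0)
$$
*converges in law to the $F$-distribution with $p$ and $r-p$ degrees of freedom.*

The number of moments may grow as well. For $m=1,\ldots,q$, let $Y_{nm}$ be a scalar statistic of the form $Y_n$, computed from an arbitrary subset of at least two variables. Each has its own function $g$, its own $\beta$-regular weight and its own extremal coefficient. Let $\Sigma_n'$ be the covariance matrix of the corresponding linear terms $L^{-1}\int gB_n\,d\nu$.

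**Corollary 4.5 (Many moments).** *Put $u=\log(qn)$. Suppose that $u^7+\beta^2u^3=o(k)$, that $kub^2\to0$, and that the diagonal of $\Sigma_n'$ is bounded away from zero. Then*
$$
\sup_R\big|\mathbb P\{(Y_{n1},\ldots,Y_{nq})\in R\}-N(0,\Sigma_n')(R)\big|\to0,
$$
*where the supremum is over all rectangles in $\mathbb R^q$.*

We turn to the converse. Call a weight *full* if $\int x_j\,\nu(dx)\ge1/2$ for every $j$. This is the sense in which all variables are involved; Lebesgue measure and $\nu_*$ are full. Let $\mathcal P_n$ be the class of $d$-variate distributions with continuous margins, $b(5k/n)=0$ and $L\le4$. On this class the tail approximation is exact.

Call estimators $T_n$ of $\int l\,d\nu$ *uniformly asymptotically normal* if there are numbers $v_n(F)$, bounded in $n$ and $F$, such that
$$
\sqrt k\Big(T_n-\int l\,d\nu\Big)\approx N(0,v_n(F_n))
$$
under every sequence $F_n\in\mathcal P_n$. The estimators need not be based on ranks.

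**Theorem 4.6 (The critical dimension).** *Let $k\to\infty$ and $k\le n/30$. The following statements are equivalent:*

*(i) $\log d=o(\sqrt k)$;*

*(ii) $\int\hat l_n\,d\nu_*$ is a uniformly asymptotically normal estimator of $\int l\,d\nu_*$;*

*(iii) for some sequence of full weights $\nu$, some estimator of $\int l\,d\nu$ is uniformly asymptotically normal.*

The same estimator remains rate optimal beyond the critical dimension.

**Theorem 4.7 (Minimax rate).** *Let $d\ge3$ and $\log d\le k\le n/30$, and put $r_n=k^{-1/2}+(\log d)/k$. For every full weight $\nu$ and every estimator $T_n$,*
$$
\sup_{F\in\mathcal P_n}\mathbb P_F\Big(\Big|T_n-\int l\,d\nu\Big|\ge c\,r_n\Big)\ge\frac14.
$$
*If $\log d=o(k)$ and (C2) holds, then $\int(\hat l_n-l)\,d\nu_*=O_{\mathbb P}(Lr_n)$.*

**Remark 4.8.** The obstruction is due entirely to the unknown margins. If they were known, $k^{-1}\sum_i\nu\{x:V_i\in A_x\}$ would be uniformly asymptotically normal for every $d$. The lower bounds concern the moments, which are estimated without reference to a model; a particular parametric model may be estimable by other means, for instance from pairs. Note also that the normal approximations are on the scale $L/\sqrt k$. They can be degenerate, as happens under tail independence already for fixed $d$.

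## 5. Example 1: Logistic and Hüsler–Reiss models

Theorem 4.1(i) applies to point masses. The plain estimator $\hat l_n(\mathbf 1)$ is therefore asymptotically normal whenever the model itself keeps $G_n(\mathbf 1)$ small.

For the logistic model $l(x;\theta)=(\sum_jx_j^{1/\theta})^\theta$ we have $L=d^\theta$. The point mass at $\mathbf 1$ leads to $\hat\theta_n=\log\hat l_n(\mathbf 1)/\log d$, whose rate improves with the dimension.

**Proposition 5.1.** *Let $\theta_0\in(0,1)$, $d\to\infty$ and $\log d=o(k)$, and assume (C2). Then*
$$
\sqrt k\,(\log d)(\hat\theta_n-\theta_0)\xrightarrow{d}N(0,2-2^{\theta_0}).
$$

The model of Hüsler and Reiss (1989) is given by
$$
l(x)=\mathbb E\max_jx_jW_j,\qquad W_j=\exp(Z_j-\tfrac12\operatorname{Var}Z_j), \tag{5.1}
$$
where $Z$ is a centered Gaussian vector. It describes a Brown–Resnick process observed at $d$ sites. When sites are close together, the second derivatives of $l$ are arbitrarily large. The marginal errors at such sites are then nearly equal, and the two effects compensate.

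**Theorem 5.2.** *Let $l$ be given by (5.1), with an arbitrary covariance matrix of $Z$. Under the assumptions of Theorem 4.1, with probability at least $1-Ce^{-u}$,*
$$
G_n(\mathbf 1)\le CL\{(u+\log d)k^{-2/3}+b\}.
$$
*Hence, if $\log d=o(k^{1/6})$ and (C2) holds,*
$$
\sqrt k\{\hat l_n(\mathbf 1)/L-1\}\approx N\Big(0,\,L^{-2}\int h_{\mathbf 1}^2\,d\Lambda\Big).
$$

We do not claim that the exponent $1/6$ is optimal.

## 6. Example 2: Factor model

A max-linear model with $r$ independent Fréchet factors has $l(x)=\sum_{i=1}^r\max_ja_{ij}x_j$, where $a_{ij}\ge0$ and $\sum_ia_{ij}=1$. Here $L\le r$. Whatever the loadings, Theorem 4.2 applies with the weights $\nu_{a,\sigma}$ if $\log d=o(\sqrt k)$ and $k^{3/2}r/n\to0$.

The following distributions have a tail dependence function of factor type and no bias. Let $J$ be a random subset of $\{1,\ldots,d\}$ with $p_j=\mathbb P(j\in J)>0$. Let $Z$ be uniform on $(0,1)$ and independent of $J$, and put
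$$
X_{1j}=-Z-1\{j\notin J\}. \tag{6.1}
$$
Then $U_{1j}=p_jZ$ if $j\in J$, and $U_{1j}>p_j$ otherwise. Hence, with $\max\varnothing=0$,
$$
l(x)=\mathbb E\max_{j\in J}x_j/p_j,\qquad b(t)=0\quad\text{for }t\le\min_jp_j. \tag{6.2}
$$

For $\theta\in\Theta=[0,1]$, let $J$ be a uniformly chosen subset with probability $2\theta/(1+\theta)$, and the whole set otherwise. Then $p_j=1/(1+\theta)$. If $x_{(1)}\ge\cdots\ge x_{(d)}$ are the ordered coordinates of $x$,
$$
l(x;\theta)=(1-\theta)x_{(1)}+\theta\sum_{m=1}^d2^{1-m}x_{(m)}. \tag{6.3}
$$

**Theorem 6.1.** *In this model, let $\theta_0\in(0,1)$, $d\to\infty$, $\log d=o(k)$, $k/n\to0$ and $g\equiv1$. Let $\nu$ be either Lebesgue measure, with $\beta=d$, or $\nu_*$, with $\beta=2\log d$. Then*
$$
\sqrt k(\hat\theta_n-\theta_0)\xrightarrow{d}N\big(0,\theta_0(1-\theta_0^2)/2\big)
$$
*if and only if $\beta=o(\sqrt k)$. If $\beta/\sqrt k\to\infty$, then $\sqrt k(\hat\theta_n-\theta_0)\to\infty$ in probability.*

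In this example, the exponential gain in dimension costs nothing in asymptotic variance.

**Remark 6.2.** Some parameters are invisible in low-dimensional margins. By Linial and Nisan (1990), for large $d$ there are random sets $J_0,J_1$ with $\mathbb P(I\subset J_0)=\mathbb P(I\subset J_1)$ whenever $|I|\le c\sqrt d$, and with $\mathbb P(J_1\ne\varnothing)\ge2\,\mathbb P(J_0\ne\varnothing)>0$. A random permutation makes all $p_j$ equal. In (6.1), take $J=J_1$ with probability $\theta$ and $J=J_0$ otherwise. No margin of dimension at most $c\sqrt d$ depends on $\theta$. Yet for $\sigma=1/4$ and $a=\frac34\mathbf 1$, the moment $\int l\,d\nu_{a,\sigma}$ is affine in $\theta$ with slope at least $L/4$, by Remark 3.3. By Theorem 4.2, $\hat\theta_n$ is then $\sqrt k$-consistent, provided (1.2) holds and $5k/n\le p_1$.

## 7. Proofs

**Proof of Lemma 3.2.** (i) Let $\beta=d$ and let the $a_j$ be independent, equal to $0$ with probability $1/(d+1)$ and otherwise uniform on $[0,1]$. At $y\in[0,1]$, the density of $a_j+E_j/d$ is
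$$
\frac{de^{-dy}}{d+1}+\frac{d(1-e^{-dy})}{d+1}=\frac d{d+1},
$$
and $\{d/(d+1)\}^d\ge1/e$.

(ii) With $\beta=\sigma^{-1}\log d$, the weight is the law of $a+E/\beta$ conditioned on an event of probability $(1-1/d)^d\ge1/4$.

(iii) We have $1\le4(1-e^{-\beta})^d\le4\exp(-de^{-\beta})$, so $\log d\le\beta+\log\log4\le2\beta$. ∎

We now prepare the proof of Theorem 4.1, under its assumptions and with $c\le1/64$. Put
$$
\lambda=u+\log d,\qquad\delta=4\sqrt{\lambda/k}\le1/2.
$$
Let $N$ be the counting measure of those $V_i$ that lie in $A_{2\cdot\mathbf 1}$, let $\mu$ be its mean measure, and put $\bar N=N-\mu$. For $s\in[0,2]$, write $N_j(s)=N(A_{se_j})$ and $\bar N_j(s)=N_j(s)-ks$. Note that $\mu(A_x)=kl_n(x)$ on $[0,2]^d$.

**Lemma 7.1.** *The law of $N$ is at most $C$ times the law of a Poisson process with mean measure $\mu$.*

**Proof.** Let $\pi=\mathbb P(V_1\in A_{2\cdot\mathbf 1})$. We have $\pi\le(k/n)2L(1+b)$ and $1\ge\mathbb P(V_1\in A_{5\cdot\mathbf 1})\ge(k/n)5L(1-b)$, so $\pi\le4/5$. Given the number of points, the two processes have the same law. The ratio of the probabilities of $m$ points is
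$$
\frac{\mathbb P\{\mathrm{Poisson}(n(1-\pi))=n-m\}}{\mathbb P\{\mathrm{Poisson}(n)=n\}}\le\frac C{\sqrt{1-\pi}},
$$
by Stirling's formula. ∎

Define
$$
D_j=\frac1k\Big(\frac12+\sup_{s\le2}|\bar N_j(s)|\Big),\qquad\Omega=\{\max_jD_j\le\delta\}.
$$
On $\Omega$ we have $N_j(2)\ge3k/2\ge k_s$ for all $s\le1$. Hence, almost surely on $\Omega$,
$$
S_j(s)=\inf\{y\ge0:N_j(y)\ge k_s\}\wedge2,\qquad\hat l_n(x)=N(A_{S(x)})/k. \tag{7.1}
$$
Also $\sqrt kB_n(x)=\bar N(A_x)-\sum_jl_j(x)\bar N_j(x_j)$. So on $\Omega$ all quantities in Theorem 4.1 are functions of $N$. By Lemma 7.1, when bounding the probabilities of exceptional events we may take $N$ to be Poisson and use these formulas as definitions.

Each $N_j$ is then a Poisson process of rate $k$. Bernstein's maximal inequality gives
$$
\mathbb P\{D_j>y+1/(2k)\}\le2e^{-ky^2/5},\qquad0\le y\le1. \tag{7.2}
$$
In particular, $\mathbb P(\Omega^c)\le2e^{-u}$. On $\Omega$ we have $N_j(S_j(s))=k_s$, so that
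$$
k\{S_j(s)-s\}=k_s-ks-\bar N_j(S_j(s)),\qquad|S_j(s)-s|\le D_j. \tag{7.3}
$$

**Lemma 7.2.** *For each $j$, let $\tau_j\le\tau_j'$ be stopping times of $N_j$ with values in $[0,2]$, and put $A=A_{\tau'}\setminus A_\tau$. Then, for all real $t$,*
$$
\mathbb E\exp\{tN(A)-(e^t-1)\mu(A)\}\le1.
$$

**Proof.** First suppose that the stopping times take values in a finite regular grid. Construct a path $0=y^0\le y^1\le\cdots$ as follows. At position $y$, increase by one grid step the first coordinate with $y_j<\tau_j$. If there is none, increase the first coordinate with $y_j<\tau_j'$, and call this step late. If again there is none, stop. The number of steps is bounded, and the late steps lead from $\tau$ to $\tau'$.

Fix deterministic points $z^0\le\cdots\le z^{i+1}$. Consider the event that the path begins with these points and that its step from $z^i$ is late. This event depends only on the restriction of $N$ to $A_{z^i}$, because that restriction determines each $N_j$ on $[0,z_j^i]$. The counts over the earlier steps also depend only on this restriction. The count $N(A_{z^{i+1}}\setminus A_{z^i})$ is independent of it and has a Poisson law. Therefore the successive products, over the late steps, of
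$$
\exp\{tN(A_{y^{i+1}}\setminus A_{y^i})-(e^t-1)\mu(A_{y^{i+1}}\setminus A_{y^i})\}
$$
form a martingale with mean one. This proves the claim, with equality.

In general, round the stopping times up to dyadic grids. The corresponding sets decrease to $A_\tau$ and $A_{\tau'}$, and Fatou's lemma applies. ∎

For $x\in[0,1]^d$, put
$$
K(x)=\bar N(A_{S(x)})-\bar N(A_x),\qquad Q(x)=\mu(A_{S(x)}\triangle A_x).
$$

**Lemma 7.3.** *Let $\omega$ be a finite measure on $[0,1]^d$ with mass $|\omega|$. For $0<t\le1$ and $z>0$,*
$$
\mathbb P\Big(\int|K|\,d\omega>t\int Q\,d\omega+\frac{2z|\omega|}t\Big)\le2e^{-z}.
$$

**Proof.** With $\tau'=S(x)\vee x$ we have $A_{\tau'}=A_{S(x)}\cup A_x$, and so
$$
K(x)=\bar N(A_{\tau'}\setminus A_x)-\bar N(A_{\tau'}\setminus A_{S(x)}).
$$
Lemma 7.2 applies to both sets, and their $\mu$-measures add up to $Q(x)$. Since $e^{\pm t}-1\mp t\le t^2$, the Cauchy–Schwarz inequality yields
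$$
\mathbb E\exp\{(t|K(x)|-t^2Q(x))/2\}\le2.
$$
Now use Jensen's inequality for $\omega/|\omega|$, followed by Markov's inequality. ∎

On $\Omega$, by (2.1) and (7.3), we have $Q(se_j)\le k\delta$ and
$$
Q(x)=k\{2l_n(S(x)\vee x)-l_n(S(x))-l_n(x)\}\le kL(2\delta+8b). \tag{7.4}
$$
Taking for $\omega$ a point mass on an axis and $t=\sqrt{z/(k\delta)}$, we get
$$
\mathbb P\big(\Omega\cap\{|K(se_j)|>3\sqrt{zk\delta}\}\big)\le2e^{-z},\qquad0<z\le\lambda. \tag{7.5}
$$

The next lemma is deterministic. It takes the place of a bound on the second derivatives of $l$.

**Lemma 7.4.** *Let $\nu$ be $\beta$-regular. There are numbers $\pi_j\ge0$, depending only on $H$, $\nu$ and $\beta$, with $\sum_j\pi_j\le L$ and the following property. If $y:[0,1]^d\to[0,\infty)^d$ is measurable and $|y_j(x)-x_j|\le\varepsilon_j$ for all $x$ and $j$, then*
$$
\int\Big\{l(y(x))-\sum_jl_j(x)y_j(x)\Big\}\,\nu(dx)\le16\beta\sum_j\pi_j\varepsilon_j^2e^{2\beta\varepsilon_j}.
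$$

**Proof.** Fix $w$ and $x$. Write $y=y(x)$, $i=j(w,x)$ and $m_j=\max_{j'\ne j}w_{j'}x_{j'}$. For $j\ne i$, put $\gamma_j=w_ix_i-w_jx_j$. Then
$$
w_jy_j-w_iy_i\le\max\{2w_j\varepsilon_j-\gamma_j,\ 2w_i\varepsilon_i-\gamma_j\}.
$$
Since $\gamma_j=|w_jx_j-m_j|\ge|w_ix_i-m_i|$, it follows that
$$
\max_jw_jy_j-w_iy_i\le\sum_j\big(2w_j\varepsilon_j-|w_jx_j-m_j|\big)_+. \tag{7.6}
$$
The $H$-integral of the left-hand side is the integrand in the lemma. The right-hand side is nonnegative, so at the cost of a factor $4$ we may replace $\nu$ by the law of $x=a+E/\beta$.

Fix $j$ with $w_j>0$, and condition on $a$ and on the other coordinates of $x$. The survival function of $x_j$ is $\Psi(s)=\exp\{-\beta(s-a_j)_+\}$, and its density is at most $\beta\Psi(s)$. Within distance $2\varepsilon_j$ of $m_j/w_j$, the density is therefore at most $\beta e^{2\beta\varepsilon_j}\Psi(m_j/w_j)$. As $\int(2\varepsilon_j-|s|)_+\,ds=4\varepsilon_j^2$, the $j$th term of (7.6) has expectation at most
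$$
4\beta\varepsilon_j^2e^{2\beta\varepsilon_j}\,w_j\,\mathbb P(w_jx_j>m_j).
$$
Integrate with respect to $H$, put $\pi_j=\mathbb E\,l_j(a+E/\beta)$, and use (2.2). ∎

**Proof of Theorem 4.1.** (i) By (7.1), (7.3) and (2.2), on $\Omega$,
$$
\begin{aligned}
k(\hat l_n-l-G_n)(x)-\sqrt kB_n(x)={}&K(x)-\sum_jl_j(x)K(x_je_j)\\
&+k(l_n-l)(S(x))+\sum_jl_j(x)(k_{x_j}-kx_j).
\end{aligned}
$$
The second line is at most $2kbL+L/2$ in absolute value. For the first line, define $\omega$ by
$$
\int f\,d\omega=\int\Big\{f(x)+\sum_jl_j(x)f(x_je_j)\Big\}\,\nu(dx).
$$
Then $|\omega|\le2L$, and $\int Q\,d\omega\le kL(3\delta+8b)$ on $\Omega$, by (7.4). Apply Lemma 7.3 with $z=u$ and $t=\sqrt{u/(k\delta)}\le1$. With probability at least $1-4e^{-u}$, the event $\Omega$ occurs and
$$
\int|K|\,d\omega\le CL(\sqrt{uk\delta}+kb).
$$
Division by $L\sqrt k$ gives (i).

(ii) Put $\gamma=(20\beta u+1/2)/k$ and $\varepsilon_j=(D_j-\gamma)_+1\{D_j\le1\}$. Let $y_j(x)$ be the point of $[x_j-\varepsilon_j,x_j+\varepsilon_j]$ closest to $S_j(x_j)$. On $\Omega$ we have $\|y(x)-S(x)\|_\infty\le\gamma$. So (2.1), (2.2) and Lemma 7.4 give
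$$
\int G_n\,d\nu\le2L\gamma+16\beta\sum_j\pi_j\varepsilon_j^2e^{2\beta\varepsilon_j}. \tag{7.7}
$$
By (7.2), for all $s\ge0$,
$$
\mathbb P(\varepsilon_j>s)\le2\exp(-ks^2/5-8\beta us).
$$
Hence $\mathbb Ee^{4\beta u\varepsilon_j}\le3$ and $\|\varepsilon_j\|_{4u}^2\le Cu/k$, where $\|\cdot\|_r$ is the norm of $L^r(\mathbb P)$. By the Cauchy–Schwarz inequality, $\|\varepsilon_j^2e^{2\beta\varepsilon_j}\|_u\le Cu/k$.

The $\pi_j$ are not random. By Minkowski's inequality, the sum in (7.7) therefore has $L^u$-norm at most $CLu/k$. It exceeds $e$ times this bound with probability at most $e^{-u}$, which proves (ii). ∎

**Proof of Theorem 4.2.** By (C1) and Lemma 3.2(iii), $k\to\infty$ and $\log d=o(\sqrt k)$. The first assertion follows from Theorem 4.1, since $u$ can be any large constant. Thus, for the original sample,
$$
Y_n=k^{-1/2}\sum_{i=1}^n\{\bar h(V_i)-\mathbb E\bar h(V_i)\}+o_{\mathbb P}(1).
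$$
By (2.2), $|h_x|\le L$ and $\int|h_x|\,d\Lambda\le2L$. So the components of $\bar h$ are bounded by $1$, and the diagonal entries of $\Sigma_n$ by $2$.

Let $\Lambda_n$ be $n/k$ times the law of $V_1$. Then $\int h_x\,d\Lambda_n=l_n(x)-l(x)=O(bL)$. As $A_x\cup A_y=A_{x\vee y}$,
$$
|\Lambda_n(A_x\cap A_y)-\Lambda(A_x\cap A_y)|\le3b\,l(x\vee y).
$$
Here $l(x\vee y)\le L$, and $l(x\vee y)\le2$ if both points lie on coordinate axes. Expanding $h_xh_y$ gives $|\int h_xh_y\,d(\Lambda_n-\Lambda)|\le15bL^2$. The covariance matrix of the linear term is therefore $\Sigma_n+O(b)$. Its summands are uniformly $O(k^{-1/2})$, so Lindeberg's theorem applies along every subsequence on which $\Sigma_n$ converges. ∎

The normal approximation of the linear term used only $k\to\infty$ and $b\to0$. It holds for every weight, regular or not.

**Proof of Theorem 4.3 and Corollary 4.4.** The estimator minimizes $\|\varphi_n(\theta)-\varphi_n(\theta_0)-Y_n/\sqrt k\|$. Hence $\|\varphi_n(\hat\theta_n)-\varphi_n(\theta_0)\|\le2\|Y_n\|/\sqrt k$, and (C3) gives consistency. By (C4), with probability tending to one the first-order condition holds and takes the form
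$$
(\dot\varphi+o_{\mathbb P}(1))^T\big\{(\dot\varphi+o_{\mathbb P}(1))\sqrt k(\hat\theta_n-\theta_0)-Y_n\big\}=0.
$$
The theorem now follows from Theorem 4.2. The $r$ subsample estimators, centered at $\theta_0$ and multiplied by $\sqrt{k/r}$, converge to independent $N(0,M)$ vectors. The corollary follows from the continuous mapping theorem and the law of Hotelling's statistic. ∎

**Proof of Corollary 4.5.** Passing to a subset of the variables does not increase $b$. By Theorem 4.1, Lemma 3.2(iii) and a union bound, with probability at least $1-C/n$ every $Y_{nm}$ differs from its linear term by at most
$$
\eta=C\big\{\sqrt u\,((u+2\beta)/k)^{1/4}+\beta u/\sqrt k+\sqrt k\,b\big\}=o(u^{-1/2}).
$$

We use Proposition 2.1 and Lemma A.1 of Chernozhukov, Chetverikov and Kato (2017). Consider $n$ independent copies of a centered vector in $\mathbb R^q$ whose coordinates $\xi$ satisfy $\mathbb E\xi^2\ge c_0$, $\mathbb E|\xi|^3\le B$, $\mathbb E\xi^4\le B^2$ and $\mathbb Ee^{|\xi|/B}\le2$, with $B\ge1$. Their sum divided by $\sqrt n$, and the normal law with the same covariance, give probabilities to any rectangle that differ by $O(\{B^2\log^7(qn)/n\}^{1/6})$. Moving all faces of the rectangle by $\eta$ changes the normal probability by $O(\eta\sqrt{\log2q})$. The constants depend only on $c_0$.

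In our case $\xi=\sqrt{n/k}\{\bar h(V_1)-\mathbb E\bar h(V_1)\}$, so $|\xi|\le2\sqrt{n/k}$ and $\mathbb E\xi^2\le3$. We can take $B=6\sqrt{n/k}$, and both errors tend to zero. ∎

For the lower bounds, we first show that every full weight has groups of variables on which it barely smooths the maximum. For nonempty $I$, put $\psi(I)=\int\max_{j\in I}x_j\,\nu(dx)\in[1/2,1]$.

**Lemma 7.5.** *Let $\nu$ be full, let $s\in\{2,\ldots,d\}$, and put $\eta=\log s/\log d$. There are disjoint nonempty sets $I_1,\ldots,I_s$, with union $I$, such that $\psi(I_r)\ge\psi(I)-\eta$ for all $r$.*

**Proof.** Let $m=\lfloor1/\eta\rfloor\ge1/(2\eta)$. Place $s^m\le d$ indices at the leaves of an $s$-ary tree of depth $m$, and identify each node with the set of leaves below it. Suppose that every internal node had a child at which $\psi$ is smaller by more than $\eta$. Then some leaf would have $\psi<1-m\eta\le1/2$, which is impossible. ∎

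Given these sets, put $\kappa=10k/n\le1/3$ and define $J$ in (6.1) by three cases:

- with probability $2\kappa$, $J$ is the union of the $I_i$ with $\xi_i=1$, where $\xi_1,\ldots,\xi_s$ are independent Bernoulli variables;
- with probability $\kappa$, $J$ is the complement of $I$;
- otherwise, $J$ is empty.

Under $F_0$, all $\xi_i$ have mean $1/2$. Under $F_{r,\varepsilon}$, where $0\le\varepsilon\le1/4$, the mean of $\xi_r$ is changed to $1/2-\varepsilon$. All $p_j$ are at least $\kappa/2=5k/n$, and by (6.2),
$$
l(x)=\max_{j\notin I}x_j+2\,\mathbb E\max_{i\le s}\Big(c_i\xi_i\max_{j\in I_i}x_j\Big),
$$
where $c_r=1/(1-2\varepsilon)$ and $c_i=1$ for $i\ne r$. Moreover,
$$
\mathbb E\max_ic_i\xi_i=1-2^{-s}+\varepsilon(1-2^{1-s}).
$$
Hence $L\le4$, and all these distributions belong to $\mathcal P_n$.

Write $\phi_0$ and $\phi_{r,\varepsilon}$ for the values of $\int l\,d\nu$. For fixed $\xi$, the $\nu$-integral of the maximum over $i$ lies between $\min_i\psi(I_i)\max_ic_i\xi_i$ and $\psi(I)\max_ic_i\xi_i$. Lemma 7.5 therefore gives
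$$
\varepsilon/2-2\eta\le\phi_{r,\varepsilon}-\phi_0\le2\varepsilon+2\eta,\qquad r=1,\ldots,s. \tag{7.8}
$$

We may let the estimator observe, for each sample point, the variable $Z$, the case that occurred and, in the first case, $\xi$. Put $\zeta_r=2\xi_r-1$ in the first case and $\zeta_r=0$ otherwise. The likelihood ratio of $F_{r,\varepsilon}$ to $F_0$ for one observation is $1-2\varepsilon\zeta_r$. Under $F_0$, the $\zeta_r$ are centered and uncorrelated, with variance $2\kappa$.

**Proof of Theorem 4.6.** Theorem 4.2 shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that (iii) holds, with variances bounded by $\bar v$, and that $\log d\ge c_0\sqrt k$ along a subsequence, for some $c_0>0$. Fix $s\ge2$ and carry out the above construction for each large $n$ in that subsequence. Put
$$
\tilde Y_n=\sqrt k(T_n-\phi_0),\qquad\Gamma_{n,r}=-\frac2{\sqrt k}\sum_{i=1}^n\zeta_{ir}.
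$$
Along a further subsequence, $(\tilde Y_n,\Gamma_{n,1},\ldots,\Gamma_{n,s})$ converges in law under $F_0$ to some $(Y,\Gamma_1,\ldots,\Gamma_s)$. Here $Y$ is centered normal with variance at most $\bar v$, and the $\Gamma_r$ are independent $N(0,80)$ variables. Joint normality is not assumed.

Fix $r$ and $a\ge0$. A Taylor expansion shows that the log-likelihood ratio of the sample, for $F_{r,a/\sqrt k}$ against $F_0$, is $a\Gamma_{n,r}-40a^2+o_{\mathbb P}(1)$. By Le Cam's third lemma [van der Vaart (1998), Theorem 6.6], under $F_{r,a/\sqrt k}$ the law of $\tilde Y_n$ converges to the law of $Y$ tilted by $e^{a\Gamma_r-40a^2}$. By (iii) and (7.8), this limit is normal, say $N(m(a),v(a))$, and
$$
a/2-2c_0^{-1}\log s\le m(a)\le2a+2c_0^{-1}\log s. \tag{7.9}
$$
Thus, for real $t$,
$$
\mathbb E\exp(itY+a\Gamma_r-40a^2)=\exp\{itm(a)-t^2v(a)/2\}. \tag{7.10}
$$

The formulas $m(a)=\mathbb E[Ye^{a\Gamma_r-40a^2}]$ and $v(a)=\mathbb E[Y^2e^{a\Gamma_r-40a^2}]-m(a)^2$ define entire functions of $a$, and the left-hand side of (7.10) is entire too. So (7.10) holds for all complex $a$. Its left-hand side has modulus at most $\exp\{40(\operatorname{Im}a)^2\}$. Taking $t=\pm1$, we see that the entire functions $\pm im-v/2$ have real part at most $40|a|^2$. By the Borel–Carathéodory theorem they are polynomials, and hence so is $m$.

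By (7.9), $m$ is then affine with slope at least $1/2$. This slope equals $m'(0)=\mathbb E[Y\Gamma_r]$. Since this holds for every $r$, Bessel's inequality gives
$$
\frac s4\le\sum_{r=1}^s(\mathbb E[Y\Gamma_r])^2\le80\,\bar v.
$$
As $s$ was arbitrary, we have a contradiction. Hence (iii) implies (i). ∎

**Proof of Theorem 4.7.** The upper bound follows from Theorem 4.1 with $\beta=2\log d$, because $L^{-1}\int B_n\,d\nu_*$ has bounded variance.

For the lower bound we use the usual reduction to testing. Suppose that a mixture of alternatives has $\chi^2$-divergence at most $1/4$ from a null distribution, and that under each alternative the moment exceeds its null value by at least $2\gamma$. The total variation distance is then at most $1/4$. So every estimator errs by at least $\gamma$, with probability at least $3/8$, under one of these distributions.

Put $y=(\log d)^2/(10240k)$, and note that $y\le\log d$. First let $y\ge\log2$, so that $r_n\le C(\log d)/k$. Take $s=\lfloor e^y\rfloor$ and $\varepsilon=\sqrt{\log s/(160k)}$. Then $y/2\le\log s\le y$, whence $c(\log d)/k\le\varepsilon\le1/4$ and $\eta\le\varepsilon/8$. By (7.8), $\phi_{r,\varepsilon}-\phi_0\ge\varepsilon/4$ for all $r$. The uniform mixture of the $s$ alternatives has $\chi^2$-divergence
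$$
\frac{(1+8\kappa\varepsilon^2)^n-1}s\le\frac{e^{80k\varepsilon^2}-1}s=\frac{\sqrt s-1}s\le\frac14.
$$

Next let $y<\log2$, so that $r_n\le Ck^{-1/2}$. For $a\in[0,1]$, let $J$ be the whole set with probability $\kappa(1-a)$, each of $\{1\}$, $\{2\}$ and $\{3,\ldots,d\}$ with probability $\kappa a$, and empty otherwise. The distribution (6.1) belongs to $\mathcal P_n$, and
$$
l(x)=(1-a)\max_jx_j+a\Big(x_1+x_2+\max_{j\ge3}x_j\Big).
$$
Since $\nu$ is full, $\int l\,d\nu$ has slope at least $1/2$ in $a$. Compare $a=1/2$ with $a=1/2+\varepsilon$, where $\varepsilon=1/(30\sqrt k)$. The divergence for one observation is at most $12\kappa\varepsilon^2$. For the sample it is at most $e^{120k\varepsilon^2}-1<1/4$. ∎

**Proof of Proposition 5.1.** Write $\theta=\theta_0$ and $S_j=S_j(1)$. We have $l_j(\mathbf 1)=L/d$. By the inequality $z^\theta\le1+\theta(z-1)$ and Taylor's theorem, on $\Omega$,
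$$
\frac{G_n(\mathbf 1)}L=\Big(\frac1d\sum_jS_j^{1/\theta}\Big)^\theta-\frac1d\sum_jS_j\le\frac{C_\theta}d\sum_j(S_j-1)^2.
$$
This is $O_{\mathbb P}(1/k)$ by (7.2) and (7.3). Since $\Lambda(A_{e_i}\cap A_{e_j})=2-2^\theta$ for $i\ne j$,
$$
\frac1{L^2}\int h_{\mathbf 1}^2\,d\Lambda=-\frac1L+\frac1d+\Big(1-\frac1d\Big)(2-2^\theta)\to2-2^\theta.
$$
By Theorem 4.1(i), $\sqrt k\{\hat l_n(\mathbf 1)/L-1\}\xrightarrow{d}N(0,2-2^\theta)$. Now apply the delta method to the logarithm. ∎

For Theorem 5.2 we need to know that a near-maximizer of $W$ is rarely far from the maximizer. We perturb $Z$ by an independent copy, as in Chatterjee (2014); for related anti-concentration bounds, see Belloni, Fang and Shen (2024). Put $\rho_{ij}^2=\operatorname{Var}(Z_i-Z_j)$, and recall that $l(e_i+e_j)=2\Phi(\rho_{ij}/2)$ for $i\ne j$, with $\Phi$ the standard normal distribution function. Let $*$ be the first index that maximizes $W_j$, put $w_j=W_j/W_*$, and let $\tilde{\mathbb P}$ be the probability measure with density $W_*/L$.

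**Lemma 7.6.** *For $\lambda\ge1+\log d$, $0<\rho\le1$ and $y>0$,*
$$
\tilde{\mathbb P}(\rho_{j*}\ge\rho\text{ and }w_j\ge1-y\text{ for some }j)\le C\lambda y/\rho^2.
$$

**Proof.** Let $L(r)$ be the extremal coefficient that corresponds to $rZ$. We first show that
$$
L(r)\le Le^{C\lambda(r-1)},\qquad1\le r\le2. \tag{7.11}
$$
Write $\max_jW_j=\sum_iW_i\max_jW_j/\sum_jW_j$, and tilt the $i$th term by $W_i$. Applied to $rZ$, this gives
$$
L(r)=\sum_{i=1}^d\mathbb Ef_i(r),\qquad f_i=\frac{\max_jW_{ij}}{\sum_jW_{ij}},\qquad W_{ij}(r)=\exp\big(r\rho_{ij}\zeta_{ij}-r^2\rho_{ij}^2/2\big).
$$
Here $\zeta_{ij}=(Z_j-Z_i)/\rho_{ij}$, read as $0$ if $\rho_{ij}=0$. Note that $W_{ii}=1$.

Fix $i$ and put $T=\max(4\sqrt\lambda,\max_j|\zeta_{ij}|)$. If $\rho_{ij}\le4T$, then $|W_{ij}'|\le36T^2W_{ij}$. If $\rho_{ij}>4T$, then $W_{ij}\le e^{-\rho_{ij}^2/4}<1$ and $|W_{ij}'|\le3\rho_{ij}^2e^{-\rho_{ij}^2/4}\le C/d$. Consequently, for almost every $r$,
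$$
|f_i'|\le CT^2f_i\le C\lambda f_i+CT^21\{T>4\sqrt\lambda\}.
$$
The last term has expectation at most $Cde^{-4\lambda}\le C/d$. Summing over $i$ and using $L(r)\ge1$, we obtain $L(r)\le L+C\lambda\int_1^rL(s)\,ds$. Gronwall's inequality gives (7.11).

To prove the lemma, we may assume that $49\lambda y\le\rho^2$. Put $\eta=7y/\rho$, so that $\lambda\eta^2\le1$ and $7y\le1$. Let $W^\circ$ be independent of $W$ and built as in (5.1) from a copy of $\eta Z$. Then
$$
L(\sqrt{1+\eta^2})/L=\tilde{\mathbb E}\,\mathbb E^\circ\max_jw_jW_j^\circ.
$$
The inner expectation is always at least $1$. We have $2\Phi(z/2)\ge1+z/3$ on $[0,1]$. So, on the event in the lemma, the inner expectation is at least
$$
(1-y)\,2\Phi(\eta\rho/2)\ge(1-y)(1+7y/3)\ge1+y.
$$
By (7.11), the probability of that event is at most $C\lambda\eta^2/y=49C\lambda y/\rho^2$. ∎

**Proof of Theorem 5.2.** Take $N$ Poisson, as before, and write $S_j=S_j(1)$. For $i\ne j$,
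$$
\mu(A_{e_i}\setminus A_{e_j})=k\{l_n(e_i+e_j)-1\}\le k\{(\rho_{ij}\wedge1)+2b\}.
$$
By (7.3), on $\Omega$,
$$
k|S_i-S_j|\le|\bar N(A_{e_i}\setminus A_{e_j})|+|\bar N(A_{e_j}\setminus A_{e_i})|+|K(e_i)|+|K(e_j)|.
$$
Apply Bernstein's inequality at level $e^{-2\lambda}$ to the first two terms, and (7.5) with $z=\lambda$ to the last two. With probability at least $1-Ce^{-u}$, for all $i$ and $j$, we get $S_j\ge1/2$ and
$$
|S_i-S_j|\le a\sqrt{\rho_{ij}\wedge1}+a',\qquad a=C\sqrt{\lambda/k},\quad a'=C\{(\lambda/k)^{3/4}+b\}.
$$
On this event, with the sample held fixed,
$$
\frac{G_n(\mathbf 1)}L=\tilde{\mathbb E}\max_j(w_jS_j-S_*)\le a'+\tilde{\mathbb E}\max_j\Big\{a\sqrt{\rho_{j*}\wedge1}-\frac{1-w_j}2\Big\}.
$$
Suppose that the last maximum is positive and is attained at an index $j$ with $2^{-m-1}<\rho_{j*}\wedge1\le2^{-m}$. Then it is at most $a2^{-m/2}$, and $1-w_j\le2a2^{-m/2}$. By Lemma 7.6, its expectation is at most
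$$
\sum_{m\ge0}\min\{a2^{-m/2},\ C\lambda a^22^m\}\le Ca^{4/3}\lambda^{1/3}\le C\lambda k^{-2/3}.
$$
Since $(\lambda/k)^{3/4}\le\lambda k^{-2/3}$, the bound on $G_n(\mathbf 1)$ follows. The normal approximation follows from Theorem 4.1(i), applied to the point mass at $\mathbf 1$. ∎

**Proof of Theorem 6.1.** Write $\theta=\theta_0$. We have $L\le2$, and $b=0$ for large $n$. Under either weight, the coordinates of $x$ are independent with a common continuous law, and
$$
d\,\nu(x_1\ge1-y)\ge\beta y,\qquad0\le y\le1/2. \tag{7.12}
$$
Indeed, for $\nu_*$ the left-hand side equals $d(e^{\beta y}-1)/(d-1)$. As $\beta\to\infty$, each $x_{(m)}$ with $m$ fixed tends to $1$ in $\nu$-probability. By (6.3), the moment is affine in the parameter, with slope $s_n\to1$. Theorem 4.1(i) shows that $\hat\theta_n$ is the projection onto $[0,1]$ of a variable $\tilde\theta_n$ that satisfies
$$
s_n\sqrt k(\tilde\theta_n-\theta)=\int B_n\,d\nu+\sqrt k\int G_n\,d\nu+o_{\mathbb P}(1). \tag{7.13}
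$$

*The linear term.* The measure $\Lambda$ is the image of $(1+\theta)\,ds\otimes\mathrm{Law}(J)$, restricted to $J\ne\varnothing$, under the map given by $v_j=s$ for $j\in J$ and $v_j=\infty$ otherwise. At such a point, by exchangeability,
$$
\int h_x(v)\,\nu(dx)=\nu\Big(\max_{j\in J}x_j\ge s\Big)-\frac{|J|}d\int\sum_jl_j(x)1\{x_j\ge s\}\,\nu(dx).
$$
This expression is bounded and vanishes for $s>1$. For $s<1$, the last integral tends to $1+\theta$. The expression then tends to $-\theta$ if $J$ is the whole set, and to $(1-\theta)/2$ if $|J|/d\to1/2$. Hence $\int B_n\,d\nu$ is asymptotically centered normal with variance
$$
(1-\theta)\theta^2+2\theta(1-\theta)^2/4=\theta(1-\theta^2)/2.
$$
Together with Theorem 4.1(ii), this proves that $\beta=o(\sqrt k)$ is sufficient.

*The gap.* Fix $m\ge2$, and let $j_1,\ldots,j_m$ be the positions of $x_{(1)},\ldots,x_{(m)}$. Every atom of $H$ makes a nonnegative contribution to $G_n$. The first term of (6.3) therefore gives
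$$
G_n(x)\ge(1-\theta)\Big\{\max_jS_j(x_j)-S_{j_1}(x_{j_1})\Big\}.
$$
Define
$$
f_n(j_1,\ldots,j_m)=m\wedge\sqrt k\Big\{\max_{2\le i\le m}S_{j_i}(1-k^{-1/2})-S_{j_1}(1)\Big\}_+,
$$
and let $\bar f_n$ be its average over all $m$-tuples of distinct indices. Under $\nu$, the positions are uniformly distributed and independent of the ordered values. As the $S_j$ are nondecreasing,
$$
\sqrt k\int G_n\,d\nu\ge(1-\theta)\,\nu(x_{(m)}\ge1-k^{-1/2})\,\bar f_n. \tag{7.14}
$$

By (7.3), (7.5) and the central limit theorem, jointly for $j\le2m$,
$$
\sqrt k\big(S_j(1)-1,\ S_j(1-k^{-1/2})-1\big)\xrightarrow{d}(Z_j,Z_j-1).
$$
The $Z_j$ are jointly normal and centered, with unit variances and correlations $2-l(e_1+e_2)=1-\theta/2$. We may write $Z_j=Z_0+\sqrt{\theta/2}\,\zeta_j$, with independent standard normal $\zeta_j$. The common term $Z_0$ cancels in $f_n$. So $f_n(1,\ldots,m)$ and $f_n(m+1,\ldots,2m)$ are asymptotically independent, with limiting mean
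$$
\kappa_m=\mathbb E\Big[m\wedge\Big\{\sqrt{\theta/2}\Big(\max_{2\le i\le m}\zeta_i-\zeta_1\Big)-1\Big\}_+\Big].
$$
The variables are exchangeable, $f_n$ is bounded, and the proportion of pairs of tuples that overlap tends to zero. Hence $\operatorname{Var}\bar f_n\to0$ and $\bar f_n\to\kappa_m$ in probability. Note that $\kappa_2>0$ and $\kappa_m\to\infty$.

Suppose that $\beta/\sqrt k$ is bounded away from zero along a subsequence. By (7.12), so is $\nu(x_{(2)}\ge1-k^{-1/2})$. Then (7.13) and (7.14) give $\limsup\mathbb P(\hat\theta_n\le\theta)<1/2$ along that subsequence, which excludes the stated limit. If $\beta/\sqrt k\to\infty$, the $\nu$-probability in (7.14) tends to $1$ for every $m$. Hence $\sqrt k\int G_n\,d\nu\to\infty$ in probability, and the last assertion follows from (7.13). ∎
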